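# AF-embedding and crossed products of simple subalgebras of UHF-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a unital separable amenable $C^*$-algebra with a faithful tracial state. Without assuming the Universal Coefficient Theorem, we embed $C$ into a crossed product $A\rtimes_\alpha\mathbb Z$. Here $A$ is a simple amenable $C^*$-subalgebra of the universal UHF-algebra, with tracial rank zero and a unique tracial state, and $\alpha$ has the Rokhlin property.

Consequently, the AF-embedding problem for amenable $C^*$-algebras with a faithful trace is equivalent to the same problem for these crossed products. Moreover, every unital separable simple amenable stably finite $C^*$-algebra is quasidiagonal if and only if these crossed products always have tracial rank zero.

## 1. Introduction

The study of subalgebras of AF-algebras began with crossed products. Pimsner and Voiculescu [PV] embedded the irrational rotation algebras into AF-algebras, and Pimsner [Pi] determined when $C(X)\rtimes\mathbb Z$ is AF-embeddable. N. Brown [Br1] and Matui [M] treated automorphisms of AF-algebras and of simple $A\mathbb T$-algebras. Lin [L2] proved that the crossed product of a unital AH-algebra by a finitely generated abelian group embeds into a unital simple AF-algebra exactly when there is a faithful invariant tracial state. The introduction of [L2] also poses a more general question.

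**Question 1.** Let $A$ be a unital $C^*$-algebra which embeds into a unital simple AF-algebra, and let $\alpha\in \mathrm{Aut}(A)$. When is $A\rtimes_\alpha\mathbb Z$ AF-embeddable?

A companion question, which grew out of work of Kishimoto, was asked by Osaka and Phillips [OP].

**Question 2.** Let $A$ be a unital simple $C^*$-algebra with tracial rank zero, and let $\alpha$ have the (tracial) Rokhlin property. Does $A\rtimes_\alpha\mathbb Z$ have tracial rank zero?

Much is now known under the Universal Coefficient Theorem (UCT). Tikuisis, White and Winter [TWW] showed that faithful traces on separable amenable $C^*$-algebras satisfying the UCT are quasidiagonal. Gabe [G1] extended this to amenable traces on exact $C^*$-algebras. Schafhauser [S1] then embedded every separable exact $C^*$-algebra which satisfies the UCT and has a faithful amenable trace into a unital simple AF-algebra.

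Without the UCT all three statements are open, and so are the underlying problems of Blackadar and Kirchberg [BK]. See [S3] for a recent survey. By Ozawa [O2], amenable traces on arbitrary $C^*$-algebras need not be quasidiagonal.

Questions 1 and 2 look much weaker than these problems, since they assume the desired finite dimensional approximation for $A$ and only adjoin one unitary. We show that for amenable $C^*$-algebras they are not weaker at all. Our main result (Theorem 7.1) is an embedding theorem with no $K$-theoretical hypothesis:

> *Every unital separable amenable $C^*$-algebra with a faithful tracial state embeds into $A\rtimes_\alpha\mathbb Z$, where $A$ is a unital simple amenable $C^*$-subalgebra of the universal UHF-algebra with tracial rank zero and a unique tracial state, and $\alpha$ has the Rokhlin property.*

Thus, for amenable $C^*$-algebras, the expected answer to Question 1 is equivalent to Schafhauser's theorem without the UCT (Theorem 7.3). A positive answer to Question 2 for the pairs $(A,\alpha)$ that we construct is equivalent both to the Tikuisis–White–Winter theorem without the UCT and to the Blackadar–Kirchberg conjecture for unital simple $C^*$-algebras (Theorem 7.4). We do not decide whether these equivalent statements are true.

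The starting point is an area preserving homeomorphism of the torus which has a fixed point and moves a positive amount of area across a meridian. Consider the $C$-valued functions on the torus that are scalar at the fixed point. Cutting the torus open embeds them into a contractible algebra, and hence into a UHF-algebra, in the spirit of the homotopy invariance theorems of Voiculescu [V] and Ozawa [O1]. On the other hand, the motion across the meridian produces a Rieffel projection in the crossed product, and its corner contains $C$.

Most of the work goes into replacing this function algebra by a simple one with a unique trace. The usual inductive limit construction does not respect the automorphism. We extend the automorphism by combining the UCT-free classification of lifts in [CGSTW] with two homotopy lemmas and Berg's technique.

Section 2 fixes notation and states the results we quote. Section 3 contains the two constructions. Section 4 extends the automorphism up to approximate unitary equivalence, and Section 5 proves the homotopy lemmas. In Section 6 the extension is made exact. The main theorems are in Section 7.

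## 2. Preliminaries

**2.1.** Amenable means nuclear. We write $\mathrm{Ad}\,u(x)=uxu^*$, and $(a,b)=aba^*b^*$ for the commutator of two unitaries. An element $x$ *$\epsilon$-commutes* with a set $S$ if $\|xs-sx\|\le\epsilon$ for all $s\in S$. We write $\varphi\approx_\epsilon\psi$ on $\mathcal F$ if $\|\varphi(a)-\psi(a)\|\le\epsilon$ for all $a\in\mathcal F$.

If $t$ is an $\alpha$-invariant tracial state on $A$, then $\hat t$ denotes its composition with the canonical expectation $A\rtimes_\alpha\mathbb Z\to A$. It is faithful if $t$ is.

**2.2.** Let $\mathcal U=\bigotimes_{k\ge1}M_k$, with tracial state $\mathrm{tr}$. Let $\sigma_k\in\mathrm{Aut}(M_k)$ permute the diagonal matrix units $e_0,\dots,e_{k-1}$ cyclically, and put $\sigma=\bigotimes_k\sigma_k$.

An automorphism $\alpha$ of a unital $C^*$-algebra has the *cyclic Rokhlin property* if, for each $k$, there are arbitrarily central partitions of unity into $k$ projections which $\alpha$ permutes cyclically. Every automorphism of the form $\alpha\otimes\sigma$ has this property.

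**2.3.** A tracial state $\tau$ on a unital separable $C$ is *quasidiagonal* if there are unital completely positive maps $L_n:C\to M_{k(n)}$, asymptotically multiplicative in norm, with $\mathrm{tr}\circ L_n\to\tau$. It is *amenable* if the same holds with the 2-norm in place of the norm. We use the following facts from [Br2].

- A unital quasidiagonal $C^*$-algebra has a quasidiagonal tracial state.
- A $C^*$-algebra with a faithful quasidiagonal tracial state is quasidiagonal.
- Amenability of traces passes to unital subalgebras and minimal tensor products.
- If $\pi_\tau(C)''$ is injective, then $\tau$ is amenable.

Suppose that $t$ is a quasidiagonal tracial state on $E$, and that $\psi:C\to E$ is a homomorphism with $t\circ\psi=\lambda\tau$ for some $\lambda>0$. Then $\tau$ is quasidiagonal. Indeed, $L_n(\psi(1))$ is asymptotically a projection of trace $\lambda$, and one compresses $L_n\circ\psi$ to that projection and normalizes.

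**Theorem 2.4** (a case of [S1, Theorem D]). *Let $A$ be a unital separable exact $C^*$-algebra satisfying the UCT, and let $\tau$ be a faithful amenable tracial state with $\tau(K_0(A))\subset\mathbb Q$. Then there is a unital monomorphism $j:A\to\mathcal U$ with $\mathrm{tr}\circ j=\tau$.*

**Definition 2.5.** Let $\mathcal B$ be the class of unital separable simple amenable $C^*$-algebras $B\cong B\otimes\mathcal U$ with a unique tracial state $\tau_B$. Let $\mathcal T$ consist of those $B\in\mathcal B$ which have tracial rank zero and embed unitally into $\mathcal U$.

Algebras in $\mathcal B$ have strict comparison [R1].

**2.6.** Let $B\in\mathcal B$. Put $B_\infty=\ell^\infty(B)/c_0(B)\supset B$. Let $J\subset B_\infty$ be the ideal of sequences tending to zero in the 2-norm, and let $q:B_\infty\to B^\infty=B_\infty/J$ be the quotient map. For a free ultrafilter $\omega$ we have likewise $q:B_\omega\to B^\omega$, and $B^\omega$ is a finite von Neumann algebra.

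A unital homomorphism $\varphi:A\to B_\infty$ *has trace* $\tau$ if $t\circ q\circ\varphi=\tau$ for every tracial state $t$ on $B^\infty$. We need the following facts.

(a) The commutant of a separable subset of $B_\infty$, or of $B_\omega$, contains a unital copy of $\mathcal U$.

(b) For a separable self-adjoint $S\subset B_\infty$, the map $q:B_\infty\cap S'\to B^\infty\cap q(S)'$ is surjective. The same holds for $B_\omega$ ([KR, Propositions 4.5 and 4.6]; see also [S2, Proposition 1.1]).

(c) For a separable self-adjoint $S\subset B^\infty$, the unitary group of $B^\infty\cap S'$ is path connected [CETW, Proposition 2.1]. Hence unitaries lift to unitaries along the first map in (b).

(d) If $A$ is separable and amenable and $\varphi,\psi:A\to B_\infty$ both have trace $\tau$, then $q\varphi$ and $q\psi$ are unitarily equivalent [CETW, Theorem A].

Two homomorphisms $\varphi,\psi:A\to B_\infty$ with $q\varphi=q\psi$ define a class $[\varphi,\psi]\in KL(A,J)$. This class is natural in $A$, is invariant under homotopies of such pairs, and satisfies $[\varphi,\psi]+[\psi,\rho]=[\varphi,\rho]$. The next theorem does not assume the UCT.

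**Theorem 2.7** ([CGSTW, Theorem 7.10]). *Let $A$ be a unital separable amenable $C^*$-algebra and let $B\in\mathcal B$. Let $\psi:A\to B_\infty$ have trace $\tau$, where $\tau$ is faithful.*

1. *If $\lambda\in KL(A,J)$ vanishes on $[1_A]\in K_0(A)$, then there is a unital homomorphism $\varphi:A\to B_\infty$ with $q\varphi=q\psi$ and $[\varphi,\psi]=\lambda$.*
2. *If $\varphi:A\to B_\infty$ is unital, $q\varphi=q\psi$ and $[\varphi,\psi]=0$, then $\varphi$ and $\psi$ are unitarily equivalent.*

**2.8.** Let $S\subset B_\infty$ be separable. In a unital copy of $\mathcal U$ commuting with $S$, choose a positive contraction $d$ whose distribution is Lebesgue measure on $[0,1]$. We call $z=\exp(2\pi id)$ a *Haar unitary independent of* $S$. Since $\mathcal U$ has a unique trace,
$$t(q(xz^n))=0\qquad(x\in C^*(S,1),\ n\ne0)\tag{2.1}$$
for every tracial state $t$ on $B^\infty$.

If a unitary $v$ commutes with $\varphi(A)$, let $\varphi\times v:A\otimes C(\mathbb T)\to B_\infty$ be the homomorphism $a\otimes f\mapsto\varphi(a)f(v)$. Suppose that $\varphi$ has trace $\tau$ and that $z$ is independent of $\varphi(A)\cup\{v\}$. By (2.1), $\varphi\times vz$ has trace $\tau\otimes m$, where $m$ is Haar measure.

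## 3. Two constructions

**3.1.** Let $X=\mathbb R^2/\mathbb Z^2$, with Lebesgue measure, and let $R(s,t)=(s+\frac1{10},t)$. Let $h$ be the homeomorphism of $X$ which rotates the circle of radius $r\le\frac1{10}$ about $(\frac12,\frac12)$ through the angle $\pi(2-20r)$, and which is the identity elsewhere. Put $T=h\circ R$. Then

- $T$ preserves Lebesgue measure;
- $T$ fixes $x_0=(\frac9{20},\frac12)$;
- $T=R$ on the strip $0\le s\le\frac1{10}$.

**Theorem 3.2.** *Let $C$ be a unital separable exact $C^*$-algebra with a faithful amenable tracial state $\tau$. Then there are a unital $C^*$-subalgebra $A_0\subset\mathcal U$, an automorphism $\beta$ of $A_0$ preserving $\mathrm{tr}$, and a monomorphism*
$$\psi:C\to A_0\rtimes_\beta\mathbb Z\quad\text{with}\quad\widehat{\mathrm{tr}}\circ\psi=\tfrac1{10}\tau .$$
*If $C$ is amenable, then so is $A_0$.*

*Proof.* Put
$$A_0=\{a\in C(X,C):a(x_0)\in\mathbb C1\},\qquad A_0'=\{a\in C([0,1]^2,C):a(x_0)\in\mathbb C1\}.$$
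The quotient map $[0,1]^2\to X$ gives an inclusion $A_0\subset A_0'$. The algebra $A_0'$ is exact, and $a\mapsto\int\tau(a(x))\,dx$ is a faithful amenable tracial state on it.

Contracting the square to $x_0$ shows that $A_0'$ is homotopy equivalent to $\mathbb C$. So it satisfies the UCT, and $K_0(A_0')=\mathbb Z[1]$. By Theorem 2.4 we may regard $A_0$ as a unital subalgebra of $\mathcal U$, with $\mathrm{tr}(a)=\int\tau(a(x))\,dx$.

The formula $\beta(a)=a\circ T^{-1}$ defines a trace preserving automorphism of $A_0$. Since $A_0$ is the unitization of $C_0(X\setminus\{x_0\})\otimes C$, it is amenable if $C$ is.

We now use Rieffel's projection [Ri]. Let $u\in C(X)\rtimes_T\mathbb Z$ be the canonical unitary, so that $ufu^*=f\circ T^{-1}$. Define functions of the first coordinate $s\in[0,1]$ by
$$f(s)=\max\{0,\,1-|10s-1|\},\qquad g=(f-f^2)^{1/2}\,1_{[0,1/10]} .$$
Both are continuous on $X$. Since $T=R$ on the support of $g$,
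$$(g\circ T)\,g=0,\qquad (f+f\circ T)\,g=g,\qquad f^2+g^2+g^2\circ T^{-1}=f .$$
Hence $p=f+ug+gu^*$ is a projection.

Define $\psi(c)=p\otimes c$ in $(C(X)\rtimes_T\mathbb Z)\otimes C=C(X,C)\rtimes\mathbb Z$. The functions $f$ and $g$ vanish at $x_0$, so $\psi(C)\subset A_0\rtimes_\beta\mathbb Z$. Finally,
$$\widehat{\mathrm{tr}}(\psi(c))=\tau(c)\int f=\tfrac1{10}\tau(c).\qquad\square$$

The next construction is of the kind used by Dadarlat [D] and in [L2, Theorem 4.1]. We arrange it inside a UHF-algebra and keep track of its $KK$-class.

**Theorem 3.3.** *Let $A_0$ be an amenable unital $C^*$-subalgebra of $\mathcal U$. Then there are $B\in\mathcal T$ and a unital monomorphism $\iota:A_0\otimes\mathcal U\to B$ which is a $KK$-equivalence and satisfies $\tau_B\circ\iota=\mathrm{tr}\otimes\mathrm{tr}$.*

*Proof.* Put $E_1=1\otimes\mathcal U$, $B_1=A_0\otimes\mathcal U$ and $D_1=\mathcal U\otimes\mathcal U$. Obtain $E_{n+1}\subset B_{n+1}\subset D_{n+1}$ by tensoring $E_n\subset B_n\subset D_n$ with $D_n\otimes M_2$. Every $E_n$ and every $D_n$ is isomorphic to $\mathcal U$. Define
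$$\chi_n:D_n\to D_{n+1},\qquad\chi_n(b)=\mathrm{diag}(b\otimes1,\ 1\otimes b).$$
Then $\chi_n(B_n)\subset B_{n+1}$ and $\chi_n(E_n)\subset E_{n+1}$.

Let $B=\varinjlim(B_n,\chi_n)$, and let $\iota:B_1\to B$ be the canonical map. Then $B$ is an amenable unital subalgebra of $\varinjlim D_n\cong\mathcal U$, and $B\cong B\otimes\mathcal U$ by [TW, Corollary 3.4]. If $0\neq b\in B_n$, then $\chi_n(b)$ is full in $B_{n+1}$, because $1\otimes b$ lies in the simple unital subalgebra $1\otimes D_n$. So $B$ is simple.

*Trace and tracial rank.* Regard the $B_n$ as subalgebras of $B$. The projection $r_l=\mathrm{diag}(1,0)\in E_{l+1}$ commutes with $B_l$. For $n\le l<m$ put
$$p_l=(1-r_l)\,r_{l+1}\cdots r_{m-1},\qquad p=\sum_{l=n}^{m-1}p_l=1-r_n\cdots r_{m-1}.$$
These projections commute with $B_n$. They lie in $E_m$, so all tracial states of $B$ agree on them and give $1-p$ the value $2^{n-m}$.

The algebra $p_lB_n$ is contained in $p_l\,\mathrm{diag}(0,1\otimes D_l)\cong\mathcal U$. Thus $pB_n$ lies in a finite direct sum of copies of $\mathcal U$, with units $p_l$. It follows that two tracial states of $B$ differ by at most $2^{n-m+1}$ on the unit ball of $B_n$. So $B$ has a unique tracial state, which must be the restriction of $\mathrm{tr}$. Together with strict comparison, the same decomposition shows that $B$ has tracial rank zero.

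*$KK$-theory.* By the UCT for $\mathcal U$, any two unital homomorphisms from $\mathcal U$ into a unital $\mathcal U$-stable $C^*$-algebra have the same $KK$-class. Let $j:B_n\to D_n$ be the inclusion, and let $i:D_n\to B_n$ be any unital homomorphism. Then $[ji]=1$, so $e=[ij]$ is an idempotent in $KK(B_n,B_n)$.

The first factor embedding $\kappa:B_n\to B_n\otimes D_n$ is a $KK$-equivalence, and $\kappa i$ has the same class as the second factor embedding of $D_n$. Therefore, after suppressing $M_2$,
$$[\chi_n|_{B_n}]=[\kappa]\circ(1+e).$$
The ring $KK(B_n,B_n)$ is a $\mathbb Q$-algebra, and $(1+e)^{-1}=1-e/2$. So each connecting map is a $KK$-equivalence.

By the Milnor sequence for amenable $C^*$-algebras [Bl, 21.5.2], the map $\iota^*:KK(B,D)\to KK(B_1,D)$ is bijective for every separable $D$. Hence $\iota$ is a $KK$-equivalence. $\square$

## 4. Approximate unitary equivalence

This section adapts the method of Schafhauser's $KK$-rigidity theorem [S2] to domains which need not be simple.

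**Lemma 4.1.** *Let $A_1$ and $A_2$ be unital separable amenable $C^*$-algebras with faithful tracial states $\tau_1$ and $\tau_2$. Let $\iota:A_1\to A_2$ be a unital homomorphism which is a $KK$-equivalence and satisfies $\tau_2\circ\iota=\tau_1$. Let $B\in\mathcal B$, and let $\psi:A_2\to B_\infty$ have trace $\tau_2$.*

1. *If $\varphi:A_1\to B_\infty$ has trace $\tau_1$, then $\varphi=\psi'\iota$ for some $\psi':A_2\to B_\infty$ with trace $\tau_2$.*
2. *If $\psi':A_2\to B_\infty$ has trace $\tau_2$ and $\psi'\iota=\psi\iota$, then $\psi'$ and $\psi$ are unitarily equivalent.*

*Proof.* The map $\iota^*:KL(A_2,J)\to KL(A_1,J)$ is bijective.

(1) By 2.6(c) and (d), we may conjugate $\psi$ so that $q\psi\iota=q\varphi$. Choose $\lambda$ with $\iota^*\lambda=[\varphi,\psi\iota]$. Since all the maps are unital, $\lambda$ vanishes on $[1_{A_2}]$.

Theorem 2.7(1) gives a unital $\psi''$ with $q\psi''=q\psi$ and $[\psi'',\psi]=\lambda$. Then $[\varphi,\psi''\iota]=0$. By Theorem 2.7(2), a unitary conjugate $\psi'$ of $\psi''$ satisfies $\psi'\iota=\varphi$.

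(2) By 2.6(d), there is a unitary $\bar u\in B^\infty$ with $\mathrm{Ad}\,\bar u\circ q\psi'=q\psi$. It commutes with $q\psi\iota(A_1)$. By 2.6(b) and (c), it lifts to a unitary $u$ commuting with $\psi\iota(A_1)$. Then
$$\iota^*[\mathrm{Ad}\,u\circ\psi',\psi]=[\psi\iota,\psi\iota]=0 .$$
So $[\mathrm{Ad}\,u\circ\psi',\psi]=0$, and Theorem 2.7(2) applies. $\square$

**4.2.** From here to the end of Section 6 we fix the following data:

- a unital separable amenable $C^*$-algebra $A$ and an algebra $B\in\mathcal B$;
- a unital monomorphism $\iota:A\to B$ which is a $KK$-equivalence;
- an automorphism $\beta$ of $A$ preserving the faithful tracial state $\tau=\tau_B\circ\iota$.

Every unital homomorphism $B\to B_\infty$ has trace $\tau_B$.

**Corollary 4.3.** *There is $\gamma_0\in\mathrm{Aut}(B)$ such that $\gamma_0\iota$ and $\iota\beta$ are approximately unitarily equivalent.*

*Proof.* Apply Lemma 4.1(1), with $\psi$ the inclusion $B\subset B_\infty$, to obtain $\psi':B\to B_\infty$ with $\psi'\iota=\iota\beta$.

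Let $r:\mathbb N\to\mathbb N$ tend to infinity, and let $r^*$ be the endomorphism $(b_n)\mapsto(b_{r(n)})$ of $B_\infty$. Then $r^*\psi'\iota=\psi'\iota$, so $r^*\psi'$ and $\psi'$ are unitarily equivalent by Lemma 4.1(2). By [G2, Theorem 4.3], a homomorphism into $B_\infty$ with this property for all $r$ is unitarily equivalent to a homomorphism into $B$. We obtain a unital endomorphism $\gamma_+$ of $B$ such that $\gamma_+\iota$ is approximately unitarily equivalent to $\iota\beta$.

In the same way $\beta^{-1}$ gives $\gamma_-$. The maps $\gamma_+\gamma_-\iota$ and $\gamma_-\gamma_+\iota$ are unitarily equivalent to $\iota$ in $B_\infty$. By Lemma 4.1(2), $\gamma_+\gamma_-$ and $\gamma_-\gamma_+$ are approximately inner. Elliott's intertwining argument [R2, Corollary 2.3.4] now shows that $\gamma_+$ is approximately unitarily equivalent to an automorphism. $\square$

## 5. Homotopy lemmas

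The two lemmas below take over the roles played in [L2] by the existence theorem for Bott maps and by the Basic Homotopy Lemma. We formulate them with commutators, since without the UCT we cannot use $K$-theory to detect the obstructions.

**Lemma 5.1.** *Let $\mathcal F\subset A$ and $\mathcal G\subset B$ be finite, and let $\epsilon>0$. There are a finite set $\mathcal K\subset A$ and $\delta>0$ with the following property. Every unitary $v\in B$ which $\delta$-commutes with $\iota(\mathcal K)$ can be written as*
$$v=(a,b)\,c,$$
*where $a,b,c\in B$ are unitaries, $a$ and $b$ $\epsilon$-commute with $\iota(\mathcal F)$, and $c$ $\epsilon$-commutes with $\mathcal G$.*

*Proof.* Otherwise, a sequence of counterexamples $v_n$ defines a unitary $v\in B_\infty\cap\iota(A)'$. Let $z$ be a Haar unitary independent of $B\cup\{v\}$. By 2.8, the homomorphisms
$$\iota\times vz:A\otimes C(\mathbb T)\to B_\infty,\qquad\mathrm{id}_B\times z:B\otimes C(\mathbb T)\to B_\infty$$
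have traces $\tau\otimes m$ and $\tau_B\otimes m$.

The map $\iota\otimes\mathrm{id}_{C(\mathbb T)}$ is a $KK$-equivalence. So, by Lemma 4.1(1), $\iota\times vz$ extends to $B\otimes C(\mathbb T)$. In other words, there is a unital $\psi':B\to B_\infty$ with $\psi'\iota=\iota$ whose range commutes with $vz$. By Lemma 4.1(2), $\psi'=\mathrm{Ad}\,w|_B$ for a unitary $w$, which then commutes with $\iota(A)$. Put
$$a=vz,\qquad b=w^*,\qquad c=w^*vzw\,z^* .$$
Then $a$ and $b$ commute with $\iota(A)$, $c$ commutes with $B$, and $v=(a,b)c$.

Lift $a$ and $b$ to sequences of unitaries $(a_n)$ and $(b_n)$, and put $c_n=(a_n,b_n)^*v_n$. For large $n$ this contradicts the choice of $v_n$. $\square$

The point of the next lemma is that the length of the path does not depend on $k$. Kunnawalkam Elayavalli and Schafhauser have also used the trace-kernel extension to bound exponential length; see [S3, Section 5].

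**Lemma 5.2.** *Let $k\ge1$, let $\mathcal F\subset A$ be finite, and let $\epsilon>0$. There are a finite set $\mathcal K\subset A$ and $\delta>0$ with the following property. Suppose that $v\in B$ is a product of $k$ commutators of unitaries, and that each of these unitaries $\delta$-commutes with $\iota(\mathcal K)$. Then there is a path of unitaries $y:[0,1]\to B$ such that*
$$y(0)=v,\qquad y(1)=1,\qquad\|y(s)-y(t)\|\le26\,|s-t|,$$
*and every $y(t)$ $\epsilon$-commutes with $\iota(\mathcal F)$.*

*Proof.* Suppose that $(v_n)$ is a sequence of counterexamples. Put
$$P=B_\omega\cap\iota(A)',\qquad M=B^\omega\cap q\iota(A)'.$$
By 2.6(b), $q:P\to M$ is surjective; let $I$ be its kernel. The sequence $(v_n)$ defines a product $v=\prod_{i=1}^k(a_i,b_i)$ of commutators of unitaries of $P$.

By 2.6(a), the finite von Neumann algebra $M$ is of type $\mathrm{II}_1$. Let $\Phi$ be its center valued trace. For a smooth path $\xi$ of unitary matrices over $M$, put
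$$\Delta(\xi)=\frac1{2\pi i}\int_0^1(\Phi\otimes\mathrm{Tr})\big(\xi'(t)\xi(t)^*\big)\,dt .$$
By [HS], $\Delta$ is additive under pointwise products and is invariant under homotopies with fixed end points. On loops it corresponds, under Bott periodicity, to the map $K_0(M)\to Z(M)$ induced by $\Phi$. This map is injective. So a loop with $\Delta=0$ is null-homotopic in a sufficiently large matrix algebra over $M$.

*Step 1: reduction to $1+I$.* In $M_3(P)$ we have
$$\mathrm{diag}((a_i,b_i),1,1)=\big(\mathrm{diag}(a_i,a_i^*,1),\ \mathrm{diag}(b_i,1,b_i^*)\big).$$
Connect $1$ to each $\mathrm{diag}(a_i,a_i^*,1)$ by a smooth path. This gives a path $\xi$ from $1$ to $\mathrm{diag}(v,1,1)$ which is a product of commutators of paths. Hence $\Delta(q\xi)=0$.

Write $q(v)=\exp(2\pi i\bar h_1)$ with $0\le\bar h_1\le1$ in $M$. Since $M$ is of type $\mathrm{II}_1$, there is a projection $\bar h_2\in M$ with $\Phi(\bar h_2)=\Phi(\bar h_1)$. Lift these elements to positive contractions $h_1,h_2\in P$, and put
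$$v_0=v\exp(-2\pi ih_1)\exp(2\pi ih_2)\in1+I .$$
The path
$$t\mapsto\xi(t)\,\mathrm{diag}\big(\exp(-2\pi ith_1)\exp(2\pi ith_2),1,1\big)$$
joins $1$ to $\mathrm{diag}(v_0,1,1)$, and its image under $q$ is a loop with $\Delta=0$. Lifting a null-homotopy of this loop shows that, for some $l$, the unitary $v_0\oplus1_{l-1}$ is connected to $1$ through unitaries in $1+M_l(I)$.

The same is then true of $v_0\otimes1_l$, which is a product of conjugates of $v_0\oplus1_{l-1}$ by permutation matrices. By 2.6(a), $P$ contains a unital copy of $M_l$ commuting with all entries of such a path. Using this copy, we obtain a path of unitaries from $1$ to $v_0$ in $1+I$. Therefore
$$v=\exp(ix_1)\cdots\exp(ix_r)\exp(-2\pi ih_2)\exp(2\pi ih_1)\tag{5.1}$$
for some self-adjoint $x_1,\dots,x_r\in I$.

*Step 2: shortening the path.* Choose representing sequences for the $x_j$ and the $h_j$. The identity (5.1), commutation with $\iota(A)$, and the conditions $q(x_j)=0$ amount to countably many limits along $\omega$. After passing to a subsequence, they hold in $B_\infty$, with $x_j\in J$.

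Let $z=\exp(2\pi id)$ be a Haar unitary independent of $\iota(A)$ and the $x_j$. The homomorphisms
$$\varphi_t=\iota\times\big(\exp(itx_1)\cdots\exp(itx_r)\,z\big),\qquad t\in[0,1],$$
have trace $\tau\otimes m$, and $q\varphi_t$ does not depend on $t$. So $[\varphi_1,\varphi_0]=0$. By Theorem 2.7(2), there is a unitary $w\in B_\infty\cap\iota(A)'$ with
$$\exp(ix_1)\cdots\exp(ix_r)\,z=wzw^*.$$
Thus
$$v=\exp(2\pi i\,wdw^*)\exp(-2\pi id)\exp(-2\pi ih_2)\exp(2\pi ih_1).$$

Lift the four exponents. For large $n$ we can then write $v_n=\prod_{j=0}^4\exp(ig_{j,n})$. Here the $g_{j,n}$ are self-adjoint and asymptotically commute with $\iota(A)$, while $\|g_{0,n}\|\to0$ and $\|g_{j,n}\|\le2\pi$ for $j\geq1$. Since $8\pi<26$, the path
$$y(t)=\prod_{j=0}^4\exp\big(i(1-t)g_{j,n}\big)$$
has the required properties for large $n$. This is a contradiction. $\square$

## 6. Extension of automorphisms

We first correct $\gamma_0$ by a limit of inner automorphisms, following an idea of Kishimoto and Kumjian [KK].

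**Lemma 6.1.** *Let $\mathcal H_n\subset A$ be finite and let $\eta_n>0$, for $n\ge1$. There are a unital endomorphism $\gamma$ of $B$, approximately unitarily equivalent to an automorphism, and unitaries $U_n\in B$ such that*

1. *$\mathrm{Ad}\,U_n\circ\gamma\iota\approx_{\eta_n}\iota\beta$ on $\mathcal H_n$;*
2. *$U_{n+1}U_n^*$ is the commutator of two unitaries which $\eta_n$-commute with $\iota(\mathcal H_n)$.*

*Proof.* We may assume that $\eta_{n+1}\le\eta_n/2$. Choose increasing finite sets $\mathcal G_n\supset\iota(\mathcal H_n)$ with dense union in $B$. Apply Lemma 5.1 to $\beta^{-1}(\mathcal H_n)$, $\mathcal G_n$ and $\eta_n/4$, obtaining $\mathcal K_n$ and $\delta_n$. We may assume that the $\mathcal K_n$ increase and contain $\mathcal H_n\cup\beta^{-1}(\mathcal H_n)$, and that the $\delta_n$ decrease and satisfy $\delta_n\le\eta_n/2$.

By Corollary 4.3 there are unitaries $t_n\in B$ with
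$$\gamma_0\circ\mathrm{Ad}\,t_n\circ\iota\approx_{\delta_n/2}\iota\beta\quad\text{on }\mathcal K_n.\tag{6.1}$$
Then $t_n^*t_{n+1}$ $\delta_n$-commutes with $\iota(\mathcal K_n)$. Write $t_n^*t_{n+1}=(a_n,b_n)c_n$ as in Lemma 5.1.

Put $V_1=1$ and $V_{n+1}=V_nc_n$. Since $c_n$ $(\eta_n/4)$-commutes with $\mathcal G_n$, the maps $\mathrm{Ad}\,V_n$ converge pointwise to a unital endomorphism $\zeta$, and
$$\zeta\approx_{\eta_n/2}\mathrm{Ad}\,V_n\quad\text{on }\mathcal G_n.\tag{6.2}$$
Define $\gamma=\gamma_0\zeta$ and $U_n=\gamma_0(t_nV_n^*)$. Then (1) follows from (6.1) and (6.2). Moreover,
$$U_{n+1}U_n^*=\gamma_0(t_{n+1}c_n^*t_n^*)=\big(\gamma_0(t_na_nt_n^*),\ \gamma_0(t_nb_nt_n^*)\big).$$
By (6.1), applied on $\beta^{-1}(\mathcal H_n)$, the last two unitaries $(\eta_n/4+\delta_n)$-commute with $\iota(\mathcal H_n)$. This proves (2). $\square$

Next comes Berg's technique, in the form of the stability argument of Herman and Ocneanu [HO]; compare [L2, Section 3].

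**Lemma 6.2.** *Let $k\ge1$, let $\mathcal F\subset A$ be finite, and let $\epsilon>0$. There are a finite set $\mathcal H\subset A$ and $\eta>0$ with the following property. Let $\rho$ be a unital endomorphism of $B$ with $\rho\iota\approx_\eta\iota\beta$ on $\mathcal H$. Let $v$ be the commutator of two unitaries of $B$ which $\eta$-commute with $\iota(\mathcal H)$. Then there is a unitary $w\in B\otimes M_k$ which $\epsilon$-commutes with $\iota(\mathcal F)\otimes1$ and satisfies*
$$\|(v\otimes1)(\rho\otimes\sigma_k)(w)-w\|\le26/k .$$

*Proof.* For $S\subset A$ write $S^{[k]}=\bigcup_{j=0}^k\beta^{-j}(S)$. Apply Lemma 5.2 to $k$, $\mathcal F^{[k]}$ and $\epsilon/3$, obtaining $\mathcal K$ and $\delta$. We may assume that $\mathcal K\supset\mathcal F$ and $\delta\le\epsilon/3$. Put
$$\mathcal H=\mathcal K^{[k]},\qquad\eta=\delta/(12k^2).$$

For $x\in\mathcal K$ and $0\le j\le k$ we have $\|\rho^j\iota\beta^{-j}(x)-\iota(x)\|\le k\eta$. Hence, for every unitary $s\in B$,
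$$\|\rho^j(s)\iota(x)-\iota(x)\rho^j(s)\|\le\|s\,\iota\beta^{-j}(x)-\iota\beta^{-j}(x)\,s\|+2k\eta.\tag{6.3}$$

Let $v=(a,b)$. Put $v_0=1$ and $v_j=v\rho(v)\cdots\rho^{j-1}(v)$, so that $v\rho(v_j)=v_{j+1}$. By (6.3), the unitaries $\rho^j(a)$ and $\rho^j(b)$ $(\delta/4k)$-commute with $\iota(\mathcal K)$. So $v_j$ $\delta$-commutes with $\iota(\mathcal K)$ for $j\le k$, and Lemma 5.2 provides a path $y$ from $v_k$ to $1$. Define
$$w=\sum_{j=0}^{k-1}v_j\,\rho^j\big(y(j/k)\big)\otimes e_j .$$
By (6.3), $w$ commutes with $\iota(\mathcal F)\otimes1$ to within $\delta+\epsilon/3+2k\eta\le\epsilon$. With $e_k=e_0$, we have
$$(v\otimes1)(\rho\otimes\sigma_k)(w)=\sum_{j=1}^{k}v_j\,\rho^j\big(y((j-1)/k)\big)\otimes e_j .$$
Since $v_k\rho^k(y(1))=v_0\,y(0)$, each coefficient is within $26/k$ of the corresponding coefficient of $w$. $\square$

**Theorem 6.3.** *In the situation of 4.2, there are $\alpha\in\mathrm{Aut}(B)$ and a unital monomorphism $\jmath:A\to B$ such that*
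$$\alpha\circ\jmath=\jmath\circ\beta\quad\text{and}\quad\tau_B\circ\jmath=\tau .$$

*Proof.* Let $\mathcal F_n\subset A$ be increasing finite sets with dense union. Apply Lemma 6.2 to $k=2^n$, $\mathcal F_n$ and $2^{-n}$, obtaining $\mathcal H_n\supset\mathcal F_n$ and $\eta_n\le2^{-n}$. Let $\gamma$ and $U_n$ be given by Lemma 6.1.

We work in $B'=B\otimes\mathcal U\cong B$. Identify $B$ with $B\otimes1$, and put $\tilde\gamma=\gamma\otimes\sigma$. Lemma 6.2, with $\rho=\mathrm{Ad}\,U_n\circ\gamma$ and $v=U_{n+1}U_n^*$, gives a unitary $w_n\in B'$ which $2^{-n}$-commutes with $\iota(\mathcal F_n)$ and satisfies
$$\|w_n^*U_{n+1}\tilde\gamma(w_n)-U_n\|\le26\cdot2^{-n}.\tag{6.4}$$
Put $W_1=1$ and $W_{n+1}=W_nw_n^*$, and define
$$\iota_n=\mathrm{Ad}\,W_n\circ\iota,\qquad Z_n=W_nU_n\tilde\gamma(W_n^*).$$
The maps $\iota_n$ converge pointwise to a trace preserving unital monomorphism $\iota':A\to B'$. By (6.4), the $Z_n$ converge in norm to a unitary $Z$. Furthermore,
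$$\mathrm{Ad}\,Z_n\circ\tilde\gamma\iota_n=\mathrm{Ad}(W_nU_n)\circ\gamma\iota\approx_{\eta_n}\iota_n\beta\quad\text{on }\mathcal F_n .$$
Hence the endomorphism $\gamma'=\mathrm{Ad}\,Z\circ\tilde\gamma$ satisfies $\gamma'\iota'=\iota'\beta$.

Let $B''$ be the inductive limit of the stationary system $(B',\gamma')$, with canonical maps $\mu_n$. The endomorphism $\gamma'$ is approximately unitarily equivalent to an automorphism of $B'$. So this system approximately intertwines with one whose connecting maps are automorphisms, and $B''\cong B'\cong B$ by [R2, Section 2.3].

The relations $\alpha\mu_n=\mu_n\gamma'$ define an endomorphism $\alpha$ of the simple algebra $B''$. It is surjective, because $\alpha\mu_{n+1}=\mu_n$. Take $\jmath=\mu_1\iota'$. $\square$

## 7. The embedding theorems

**Theorem 7.1.** *Let $C$ be a unital separable amenable $C^*$-algebra with a faithful tracial state $\tau$. Then there are $A\in\mathcal T$, an automorphism $\alpha$ of $A$ with the cyclic Rokhlin property, and a monomorphism*
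$$\psi:C\to A\rtimes_\alpha\mathbb Z\quad\text{with}\quad\hat\tau_A\circ\psi=\tfrac1{10}\tau .$$

*Proof.* Let $(A_0,\beta)$ be given by Theorem 3.2, and let $\iota:A_0\otimes\mathcal U\to B$ be given by Theorem 3.3. Apply Theorem 6.3 to $\beta\otimes\mathrm{id}_{\mathcal U}$. We obtain $\alpha_0\in\mathrm{Aut}(B)$ and a trace preserving equivariant unital embedding of $(A_0,\beta)$ into $(B,\alpha_0)$.

Put $A=B\otimes\mathcal U\cong B$ and $\alpha=\alpha_0\otimes\sigma$. The induced map $A_0\rtimes_\beta\mathbb Z\to A\rtimes_\alpha\mathbb Z$ preserves the canonical faithful traces, so it is injective. Compose it with the embedding of Theorem 3.2. $\square$

**Lemma 7.2.** *If $A\in\mathcal B$ and $\alpha\in\mathrm{Aut}(A)$ has the cyclic Rokhlin property, then $A\rtimes_\alpha\mathbb Z\in\mathcal B$.*

*Proof.* The crossed product is separable and amenable. All nonzero powers of $\alpha$ are outer, so it is simple [K]. It is $\mathcal U$-stable by [HW, Theorem 4.4].

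Let $t$ be a tracial state on it, let $u$ be the canonical unitary, and let $a\in A$ and $n\ne0$. For a Rokhlin tower $(e_i)$ of height $|n|+1$ we have
$$t(au^n)=\sum_it(e_iau^ne_i)\quad\text{and}\quad e_iu^ne_i=0.$$
As the tower can be chosen arbitrarily central, $t(au^n)=0$. Thus $t=\hat\tau_A$. $\square$

**Theorem 7.3.** *The following are equivalent.*

1. *For every unital separable amenable $C^*$-algebra $C$ and every faithful tracial state $\tau$ on $C$, there is a unital trace preserving embedding of $(C,\tau)$ into a unital simple AF-algebra with a unique tracial state.*
2. *Let $A$ be a unital amenable $C^*$-algebra which embeds into a unital simple AF-algebra, and let $\alpha\in\mathrm{Aut}(A)$ preserve a faithful tracial state. Then $A\rtimes_\alpha\mathbb Z$ embeds into a unital simple AF-algebra.*
3. *If $A\in\mathcal T$ and $\alpha$ has the cyclic Rokhlin property, then $A\rtimes_\alpha\mathbb Z$ embeds into an AF-algebra.*

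*Proof.* The crossed product in (2) is amenable and has a faithful tracial state, so (1) implies (2). Statement (3) is a special case of (2).

Assume (3), and let $(C,\tau)$ be given. Let $\psi:C\to E=A\rtimes_\alpha\mathbb Z$ be as in Theorem 7.1. Embed $E$ into an AF-algebra $D$. After cutting down by $1_E$, we may assume that this embedding is unital.

Choose a tracial state $t$ on $D$. Let $D'$ be the unital simple AF-algebra whose ordered $K_0$-group is the rational span of $t(K_0(D))$ in $\mathbb R$, with order unit $1$. It has a unique tracial state. The positive map $K_0(D)\to K_0(D')$ given by $t$ lifts to a unital homomorphism $D\to D'$.

By Lemma 7.2, the resulting map $h:E\to D'$ is injective and trace preserving. Put $p=h\psi(1)$. Then $h\psi:C\to pD'p$ is the embedding required in (1). $\square$

**Theorem 7.4.** *The following are equivalent.*

1. *Every faithful tracial state on a unital separable amenable $C^*$-algebra is quasidiagonal.*
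2. *Every unital separable simple amenable stably finite $C^*$-algebra is quasidiagonal.*
3. *If $A\in\mathcal T$ and $\alpha$ has the cyclic Rokhlin property, then $A\rtimes_\alpha\mathbb Z$ has tracial rank zero.*
4. *If $A\in\mathcal T$ and $\alpha$ has the cyclic Rokhlin property, then $A\rtimes_\alpha\mathbb Z$ is quasidiagonal.*

*Proof.* An algebra as in (2) has a tracial state by Haagerup's theorem [H], and this state is faithful by simplicity. So (1) implies (2).

Matui and Sato [MS, Theorem 6.1] proved, without the UCT, that $E\otimes\mathcal U$ has tracial rank zero whenever $E$ is unital, separable, simple, amenable and quasidiagonal with a unique tracial state. By Lemma 7.2, (2) therefore implies (3).

Separable simple $C^*$-algebras with tracial rank zero are quasidiagonal [L1], so (3) implies (4).

Assume (4), and let $\tau$ be a faithful tracial state on a unital separable amenable $C$. The crossed product in Theorem 7.1 is quasidiagonal, so its unique tracial state $\hat\tau_A$ is quasidiagonal. Since $\hat\tau_A\circ\psi=\tau/10$, the trace $\tau$ is quasidiagonal by 2.3. $\square$

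If $A$ is not required to be simple, we obtain a characterization which also covers exact $C^*$-algebras.

**Corollary 7.5.** *A unital separable $C^*$-algebra $C$ is exact and has a faithful amenable tracial state if and only if it embeds into $A\rtimes_\alpha\mathbb Z$ for some unital $C^*$-subalgebra $A\subset\mathcal U$ and some $\alpha\in\mathrm{Aut}(A)$ preserving $\mathrm{tr}$.*

*Proof.* Necessity is Theorem 3.2. Conversely, $A\rtimes_\alpha\mathbb Z$ is exact, and hence so is $C$.

The weak closure $N$ of $A$ in the hyperfinite $\mathrm{II}_1$ factor is injective. So is the finite von Neumann algebra $N\rtimes\mathbb Z$, and so is the weak closure of $C$ in it. Therefore the normalized restriction of $\widehat{\mathrm{tr}}$ to $C$ is faithful and amenable. $\square$
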